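\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb P}
\newcommand{\oQ}{\overline{\mathbf Q}}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
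\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\hh}{\widehat h}
\newcommand{\hm}{\widehat m}
\newcommand{\ol}{\overline}
\newcommand{\ratmap}{\dashrightarrow}

\begin{document}

\title{The higher Kawaguchi--Silverman conjecture for finite rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of a projective variety over $\oQ$. Dang, Ghioca, Hu, Lesieutre and Satriano conjectured that the heights of the iterates of a subvariety with dense orbit grow at the largest possible rate. This fails for some special maps, and the problem is to find the maps for which it holds.

We prove the conjecture for all curves when $f$ is a plane map of large topological degree that has indeterminacy points, contracts no curve, and has no nontrivial backward invariant closed subset. For many such maps we deduce the dynamical Manin--Mumford conjecture. In every dimension we prove the analogous statement for hypersurfaces of maximal degree growth. The main step is a uniform lower bound for canonical heights of divisors, which is caused by the indeterminacy.
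\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $f\colon X\ratmap X$ be a dominant rational self-map of a smooth projective variety of dimension $d$ over $\oQ$, with dynamical degrees $\lambda_k(f)$. For a subvariety $V$ of dimension $k$, Dang, Ghioca, Hu, Lesieutre and Satriano \cite{DGHLS} introduced the upper exponential growth rates $\lambda_k(f;V)$ and $\alpha_{k+1}(f;V)$ of the degrees and the heights of its iterates. They also defined an invariant $\alpha_{k+1}(f)$ of the map alone. Confirming two of their predictions, Song \cite{Song} proved that
\[
\alpha_{k+1}(f;V)\leqslant\alpha_{k+1}(f)=\max\{\lambda_{k+1}(f),\lambda_k(f)\}.
\]
Finer upper bounds for height growth are due to Hu and Song \cite{HS}. Our subject is the lower bound.

\begin{conjecture}[{\cite[Conjecture 1.6]{DGHLS}}]\label{conj}
If the orbit of $V$ is Zariski dense, then $\alpha_{k+1}(f;V)=\alpha_{k+1}(f)$.
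\end{conjecture}

The case $k=0$ is the equality conjectured by Kawaguchi and Silverman \cite{KS}. For subvarieties of positive dimension Song found a counterexample, so one has to ask which maps satisfy the conjecture. Heights grow at least as fast as degrees. The arithmetic content therefore lies in the range $\lambda_{k+1}(f)>\lambda_k(f)$, where heights must outgrow degrees.

For a polarized endomorphism, the question is whether the canonical height of $V$ can vanish. This is the dynamical Bogomolov problem, which contains the dynamical Manin--Mumford problem \cite{Zhang,GTZ}. Results on these problems are known for split maps \cite{GNY}, lifts of Frobenius \cite{Xie} and regular polynomial maps of the plane \cite{DFR}. See also \cite{GT} for uniformity questions and \cite{GZ} for H\'enon maps.

Here we treat maps with indeterminacy. We show that, for a large class of them, \emph{no} nef adelic metric on $\cO(1)$ behaves like a canonical one with respect to both pullback and pushforward, whereas a counterexample to Conjecture~\ref{conj} would produce such metrics with arbitrarily small error.

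\subsection{Examples}

Two plane maps illustrate the possible behaviors.

\begin{example}\label{ex:bad}
Let $f(x,y)=(x^2,y^3)$ and $V=\{x=y\}$. The curve $f^n(V)=\{x^{3^n}=y^{2^n}\}$ has degree $3^n$ and coefficients $\pm1$. Thus $\alpha_2(f;V)=3$, while $\alpha_2(f)=6$. Note that $f$ contracts the line at infinity.
\end{example}

\begin{example}\label{ex:good}
Let $f$ be given by three general cubic forms vanishing at one point of $\PP^2$. Then $\lambda_1(f)=3$ and $\lambda_2(f)=8$. We will see that $\alpha_2(f;V)=8$ for \emph{every} curve $V$ that is not preperiodic.

More generally, take a blowup of $\PP^2$ at one or more distinct points and a very ample class $A=qH-\sum m_iE_i$ on it with $A^2>\max\{q,6\}$. Our results apply to the maps defined by a dense Zariski open set of nets in $|A|$ (see Section~\ref{sec:example}).
\end{example}

\subsection{Definition of the canonical height}

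From now on $X=\PP^d$ with $d\geqslant2$, and $H$ is the hyperplane class. Let $\Gamma_f$ be the normalized graph of $f$, with projections $\pi_1,\pi_2$. For a subset $Z\subset\PP^d$ put $f^{-1}(Z)=\pi_1(\pi_2^{-1}(Z))$.

\begin{definition}
The map $f$ is \emph{finite} if $\pi_2$ is finite. A subset $Z$ is \emph{backward invariant} if $f^{-1}(Z)\subset Z$.
\end{definition}

A plane map is finite exactly when it contracts no curve. For an effective divisor $D$ with strict transform $\widetilde D\subset\Gamma_f$, set
\[
f_\#D=\pi_{2*}\widetilde D,\qquad f_*D=\pi_{2*}\pi_1^*D .
\]
Let $h(D)\geqslant0$ be the Faltings height for the Fubini--Study metric, and let $\mult(D)$ be the largest multiplicity of $D$ at a point. Following \cite{Song}, for an irreducible hypersurface $V$ we have
\[
\lambda_{d-1}(f;V)=\limsup_n\,(\deg f^n_\#V)^{1/n},\qquad
\alpha_d(f;V)=\limsup_n\, h(f^n_\#V)^{1/n}.
\]

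Suppose that $f$ is finite and $\lambda_d(f)>\lambda_{d-1}(f)$. We show in Section~\ref{sec:heights} that the \emph{canonical height}
\[
\hh(D)=\lim_{n\to\infty}\lambda_d(f)^{-n}\,h(f^n_\#D)
\]
exists, and that
\begin{equation}\label{eq:asymp}
h(f^n_\#D)=\hh(D)\,\lambda_d(f)^n+O\bigl(\lambda_{d-1}(f)^n\bigr).
\end{equation}
So if $\hh(V)>0$, then $\alpha_d(f;V)$ is a true limit and equals $\alpha_d(f)$. The same then holds if $\alpha_d(f;V)$ is defined with $f_*$ in place of $f_\#$.

\subsection{Results}

An irreducible hypersurface has dense orbit if and only if it is not preperiodic.

\begin{thmx}\label{thmA}
Let $f$ be a dominant rational self-map of $\PP^2$ over $\oQ$ with $\lambda_2(f)>\lambda_1(f)$. Assume that $f$ is not a morphism, contracts no curve, and has no backward invariant closed subset besides $\emptyset$ and $\PP^2$. Then an irreducible curve $V$ has $\hh(V)=0$ if and only if it is preperiodic. In particular, Conjecture~\ref{conj} holds for all curves.
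\end{thmx}

In any dimension, maximal growth of degrees implies maximal growth of heights.

\begin{thmx}\label{thmB}
Let $f$ be a finite rational self-map of $\PP^d$ over $\oQ$ with $\lambda_d(f)>\lambda_{d-1}(f)$. Assume that $f$ is not a morphism and has no backward invariant hypersurface. Let $V$ be an irreducible hypersurface with dense orbit and $\lambda_{d-1}(f;V)=\lambda_{d-1}(f)$. Then $\hh(V)>0$, and so $\alpha_d(f;V)=\alpha_d(f)$.
\end{thmx}

Both theorems rest on a gap which is uniform in the degree and in the field of definition.

\begin{thmx}\label{thmC}
For $f$ as in Theorem~\ref{thmB} there is $\epsilon>0$ such that every effective divisor $D$ over $\oQ$ with $\mult(D)\leqslant\epsilon\deg D$ satisfies
\[
\hh(D)\geqslant\epsilon\deg D .
\]
\end{thmx}

For instance, Conjecture~\ref{conj} holds for all smooth hypersurfaces of large degree. Theorem~\ref{thmA} also has a consequence of Manin--Mumford type.

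\begin{corx}\label{corD}
Let $f$ be as in Theorem~\ref{thmA}, and let $V$ be an irreducible curve that is not preperiodic. For every $T>0$, only finitely many points of $V(\oQ)$ have a well-defined orbit consisting of points of height at most $T$. If $\pi_2^*H-\pi_1^*H$ is ample, as it is for the cubic maps of Example~\ref{ex:good}, then $V$ contains only finitely many preperiodic points.
\end{corx}

We do not prove the conjecture for points. The method also says nothing about morphisms or about maps that contract a hypersurface, and for $d\geqslant3$ we do not remove the hypothesis on $\lambda_{d-1}(f;V)$.

Here is the idea behind Theorem~\ref{thmC}. From divisors that violate it we build nef adelic metrics on $\cO(1)$ for which backward orbits are small. The variational principle of Szpiro--Ullmo--Zhang \cite{SUZ}, together with \cite{BBGZ}, makes these metrics converge at a complex place. On the graph there are two nef classes to compare, and the Hodge index theorem of Yuan--Zhang \cite{YZ} shows that their difference has almost no energy. It follows that the limit metric is invariant under pullback, almost everywhere for the equilibrium measure. By uniqueness it is also invariant under pushforward. These two invariances force the image of the indeterminacy locus into a backward invariant hypersurface. This last step resembles Lopes's characterization of polynomials by their equilibrium measures \cite{Lopes}.

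\section{On multiplicities of iterated divisors}

Throughout, $f$ is finite and is not a morphism. It is given by a tuple $F$ of coprime forms of degree $q$, with common zero set $I_f$. We have $\pi_2^*H=q\pi_1^*H-E$, where $E\ne0$ is an effective Cartier divisor with support $\pi_1^{-1}(I_f)$. With $\deg_k(f)=\pi_2^*H^k\cdot\pi_1^*H^{d-k}$, put
\[
B=\pi_{2*}E\neq0,\qquad \delta=\deg_{d-2}(f),\qquad \ell=\deg_{d-1}(f),\qquad e=\deg_d(f).
\]
For a form $s$, we write $f_*s$ for an equation of $f_*\divi(s)$. The norm of the function field extension defined by $f$ is $\Nm_f$.

Over $\bC$, let $\omega$ be the Fubini--Study form of mass one, and $\|s\|(x)=|s(x)|/\|x\|^{\deg s}$. The measure $(f^n)^*\omega^d$ is the image of a smooth form under a birational morphism. Hence it has an $L^p$ density for some $p>1$.

\subsection{Basic properties}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Each $f^n$ is finite, $(f^n)_\#=(f_\#)^n$, and $(f^n)_*=(f_*)^n$. In particular $\lambda_{d-1}(f)=\ell$.
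\item We have $\delta e<\ell^2$.
\item There is $C$ such that $\mult(f_*D)\leqslant C\mult(D)$ for all effective $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The iterated preimages of a point are finite sets. So $f^n$ is finite and contracts no hypersurface, which gives the formula for $f_\#$. If a rational function $R$ defines $D$ near the finite set $f^{-1}(y)$, then $\Nm_f(R)$ defines $f_*D$ near $y$. The formula for $f_*$ follows from the transitivity of norms. Finally, $\deg f_*D=\ell\deg D$.

(2) The class $\pi_2^*H$ is ample. By the Hodge index theorem $\delta e\leqslant\ell^2$, with equality only if $\pi_1^*H$ is numerically proportional to $\pi_2^*H$. In that case $\pi_1$ would be finite, hence an isomorphism.

(3) Let $D=\divi(s)$. Recall Skoda's bounds: $\|s\|^{-c}$ is integrable if $c\mult(D)<2$, and only if $c\mult(D)<2d$. The local description in (1) and the inequality of means give, for $y$ outside a hypersurface,
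\[
\|f_*s\|^{-c}(y)\leqslant C_{s,c}\prod_{f(x)=y}\|s\|^{-c}(x)\leqslant C_{s,c}\sum_{f(x)=y}\|s\|^{-ce}(x).
\]
The last sum has integral $\int\|s\|^{-ce}f^*\omega^d$. By H\"older's inequality this is finite when $cep'\mult(D)<2$, where $p'$ is the exponent conjugate to $p$. So we may take $C=dep'$.
\end{proof}

\subsection{Decay of multiplicities}

The next estimate is modeled on the use of the Hodge index theorem by Boucksom, Favre and Jonsson \cite{BFJ}.

\begin{lemma}\label{lem:mult}
For each $n$ there is $C_n$ such that every reduced divisor $W$ satisfies
\[
\mult(f^n_\#W)^2\leqslant 2^d(\delta e)^n(\deg W)^2+C_n\deg W .
\]
\end{lemma}

\begin{proof}
Let $X_y$ be the blowup of $\PP^d$ at a point $y$, with exceptional divisor $E_y$ and ample class $L=2H-E_y$. Take a smooth projective model $\rho\colon Y\to\PP^d$ on which $f^n$ induces a morphism $r\colon Y\to X_y$. Choose an ample divisor $P$ such that $T_Y(P)$ is globally generated. By generic smoothness and Noetherian induction on the parameter $y$, these data can be taken from finitely many families.

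Consider the form $Q(a,b)=a\cdot b\cdot r^*L^{d-2}$, and put $\eta=\rho^*H$ and $u=r^*E_y$. Since $\rho$ maps $r^{-1}(E_y)$ to a finite set, $Q(\eta,u)=0$. Also $Q(u,u)=-e^n$. Degrees on $\PP^d$ are submultiplicative, so
\[
0<Q(\eta,\eta)\leqslant2^{d-2}\deg_{d-2}(f^n)\leqslant 2^{d}\delta^n .
\]

Let $\theta$ be the strict transform of $W$ in $Y$, and $N=\deg W$. Then $r_*\theta$ is the strict transform of $f^n_\#W$. Hence $Q(\theta,u)=\mult_y(f^n_\#W)$. Moreover $0\leqslant Q(\theta,\eta)\leqslant NQ(\eta,\eta)$.

For each component $V$ of $\theta$, the map $T_Y|_V\to\cO_V(V)$ is generically onto. So $\cO_V(V+P)$ has a nonzero section, and $Q(V,V)\geqslant-Q(V,P)$. Distinct components pair nonnegatively and $\theta$ is reduced. Therefore
\[
Q(\theta,\theta)\geqslant-Q(\theta,P)\geqslant-NQ(\eta,P),
\]
and $Q(\eta,P)$ is bounded independently of $y$.

By the Hodge index theorem, $Q$ is negative semidefinite on $\eta^\perp$. Apply the Cauchy--Schwarz inequality to $u$ and the projection of $\theta$ to $\eta^\perp$:
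\[
Q(\theta,u)^2\leqslant e^n\Bigl(\frac{Q(\theta,\eta)^2}{Q(\eta,\eta)}-Q(\theta,\theta)\Bigr)\leqslant e^n\bigl(2^d\delta^nN^2+NQ(\eta,P)\bigr).\qedhere
\]
\end{proof}

\section{On canonical heights of divisors}\label{sec:heights}

Assume from now on that $e>\ell$. Fix a totally imaginary number field $K$ over which $F$ is defined, and put $n_v=[K_v:\bQ_v]/[K:\bQ]$. We use adelic line bundles as in \cite{Zhang,YZ}, with intersection numbers divided by $[K:\bQ]$. Let $\ol H$ be $\cO(1)$ with the Fubini--Study metric at infinite places and the standard metric at finite places. For morphisms, the heights constructed below were studied by Ingram \cite{Ingram}.

\subsection{Local measures}

On the analytic space of $\PP^d$ over $\bC_v$, consider the probability measures
\[
\mu_{n,v}=e^{-n}c_1\bigl((f^n)^*\ol H\bigr)_v^d .
\]
If $v$ is finite, $\mu_{0,v}$ is the Dirac mass at the Gauss point. The measure $\mu_{n,v}$ is carried by its finitely many preimages, weighted by local degrees. At every place, a rational function $R\ne0$ satisfies
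\begin{equation}\label{eq:norm}
\int\log|R|\,d\mu_{n+i,v}=e^{-n}\int\log|\Nm_{f^n}R|\,d\mu_{i,v}.
\end{equation}
At all but finitely many $v$, the reduction of $f$ is dominant of topological degree $e$. Then $\mu_{n,v}=\mu_{0,v}$ for all $n$, and we call $v$ \emph{good}. Write $\partial_\alpha=\partial^\alpha/\alpha!$.

\begin{lemma}\label{lem:cauchy}
Let $v$ be finite and let $\xi$ lie in the support of $\mu_{n,v}$. There is $r\in(0,1]$ such that all forms $s$ over $\bC_v$ satisfy
\[
\|\partial_\alpha s\|(\xi)\leqslant r^{-|\alpha|}\|s\|(\xi),\qquad \sup\|s\|\leqslant r^{-\deg s}\|s\|(\xi).
\]
At the Gauss point we may take $r=1$.
\end{lemma}

\begin{proof}
Represent $\xi$ by a vector $a$ of norm one over a complete algebraically closed extension of $\bC_v$. The point $f^n(a)$ and all points near it induce the Gauss point. So the points near $a$ induce points of the finite support of $\mu_{n,v}$. By continuity, all points of some ball of radius $r<1$ about $a$ induce $\xi$. Each $|s|$ is constant on this ball, and Cauchy's estimate gives the first inequality. The second follows from $\sup\|s\|=\max_\alpha|\partial_\alpha s(a)|$. The last assertion holds because $\partial_\alpha$ has integer coefficients.
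\end{proof}

A \emph{potential} at $v$ will mean an $\omega$-plurisubharmonic ($\omega$-psh) function if $v$ is infinite. If $v$ is finite, it will mean a function $N^{-1}\log\max_i\|s_i\|$, for finitely many nonzero forms $s_i$ of degree $N$.

\begin{lemma}\label{lem:conv}
There are constants $C_v$, zero at good places, such that every potential $u$ satisfies
\[
\Bigl|\int u\,d\mu_{n+1,v}-\int u\,d\mu_{n,v}\Bigr|\leqslant C_v(\ell/e)^n .
\]
\end{lemma}

\begin{proof}
For $i=0,1$ and any form $s$, we have $0\leqslant\log\sup\|s\|-\int\log\|s\|\,d\mu_{i,v}\leqslant C\deg s$. At finite places this is Lemma~\ref{lem:cauchy}. At infinite places it follows from the $L^p$ density, because normalized $\omega$-psh functions form a compact subset of $L^{p'}$.

If $R=s/s'$ is a quotient of forms of degree $N$, then $\Nm_{f^n}R$ is a quotient of forms of degree $\ell^nN$. By \eqref{eq:norm}, the required estimate holds for $N^{-1}\log|R|$ in place of $u$.

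At a finite place, $u$ agrees with such a function on the finite support of $\mu_{n,v}+\mu_{n+1,v}$. Indeed, take for $s$ and $s'$ general linear combinations, with unit coefficients, of the $s_i$ and of the $x_i^N$. At an infinite place, both $u$ and $0$ are limits of functions $N^{-1}\log\|s\|$ in every $L^t$ with $t<\infty$, and we pass to the limit.
\end{proof}

We write $\int u\,d\mu_v=\lim_n\int u\,d\mu_{n,v}$. The convergence is uniform in $u$. At finite places this is only a notation.

At an infinite place, $\mu_v$ is the equilibrium measure of Russakovskii--Shiffman and Guedj \cite{RS,Guedj}, and decreasing approximation shows that the notation is consistent for unbounded $u$. This measure gives no mass to hypersurfaces, and satisfies $f^*\mu_v=e\mu_v$ and $f_*\mu_v=\mu_v$. By uniform convergence, $u\mapsto\int u\,d\mu_v$ is continuous for the $L^1$ topology on $\omega$-psh functions. Since $|u-u'|=2\max\{u,u'\}-u-u'$, convergence of $\omega$-psh functions in $L^1$ implies convergence in $L^1(\mu_v)$.

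\subsection{Global heights}

Put $\kappa_n=e^{-n}\,\ol H\cdot((f^n)^*\ol H)^d$. Let $D=\divi(s)$ have degree $N$ and be defined over $K$. The induction formula for heights \cite{CT} and the projection formula give
\[
e^{-n}h(f^n_*D)=N\kappa_n+\sum_vn_v\int\log\|s\|\,d\mu_{n,v}.
\]
Taking $n=0,1$ yields $|h(f_*D)-e\,h(D)|\leqslant C\deg D$. By summing over conjugates, this extends to all effective $D$ over $\oQ$. As $e>\ell$, the limit
\[
\hm(D)=\lim_n e^{-n}h(f^n_*D)\geqslant0
\]
exists, with $|\hm(D)-h(D)|\leqslant C\deg D$ and $\hm(f_*D)=e\,\hm(D)$. It follows that $\kappa_n$ has a limit $\kappa$, and
\begin{equation}\label{eq:mahler}
\hm(D)=N\kappa+\sum_vn_v\int\log\|s\|\,d\mu_v .
\end{equation}

\begin{proposition}\label{prop:height}
The limit $\hh(D)$ exists. It is nonnegative and additive, and
\[
\hh(f_\#D)=e\,\hh(D),\qquad|\hh(D)-h(D)|\leqslant C\deg D .
\]
Moreover, $(\hm(D)-\hh(D))/\deg D$ tends to zero with $\mult(D)/\deg D$.
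\end{proposition}

\begin{proof}
Put $D_n=f^n_\#D$ and $R_n=f_*D_n-D_{n+1}$. The divisor $R_n$ is effective and supported on $B$, so $0\leqslant\hm(R_n)\leqslant C\deg R_n$. Since $R_n\leqslant f_*^{n+1}D$, Lemma~\ref{lem:basic} gives
\[
\deg R_n\leqslant\min\{\ell^{n+1}\deg D,\ C^{n+1}\mult(D)\}.
\]
Now $h(D_n)=\hm(D_n)+O(\ell^n\deg D)$ and $\hm(D_{n+1})=e\,\hm(D_n)-\hm(R_n)$. Hence
\[
\hh(D)=\hm(D)-\sum_{n\geqslant0}e^{-n-1}\hm(R_n),
\]
and all the assertions follow.
\end{proof}

Applying the proposition to $D_n$ proves \eqref{eq:asymp}. If $V$ is preperiodic, then $h(f^n_\#V)=O(\deg f^n_\#V)=O(\ell^n)$, so $\hh(V)=0$.

\subsection{Heights of metrics}

For an integrable adelic line bundle $\ol M$ on $\PP^d$ or on $\Gamma_f$, put
\[
\tau(\ol M)=\lim_ne^{-n}\,\ol M\cdot\bigl((f^n)^*\ol H\bigr)^d
\]
whenever the limit exists. The intersection is taken on a common birational model. Let $u=(u_v)$ be a family of continuous real-valued potentials, almost all zero. Let $\ol H(u)$ be $\cO(1)$ with the metrics $\|\cdot\|\exp(-u_v)$. Then
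\begin{equation}\label{eq:tau}
\tau(\ol H(u))=\kappa+\sum_vn_v\int u_v\,d\mu_v .
\end{equation}
By the projection formula, $\pi_1^*\ol H(u)$ and $\pi_2^*\ol H(u)$ have this same value of $\tau$.

If $\ol M$ is semipositive and $M$ is ample, then
\begin{equation}\label{eq:zhang}
\tau(\ol M)\geqslant\frac{\ol M^{\,d+1}}{(d+1)M^d}.
\end{equation}
Indeed, subtract from $\ol M$ any constant smaller than the right side. By the arithmetic Hilbert--Samuel and Minkowski theorems \cite{Zhang}, a multiple of the result has a small section. So it meets every product of nef classes nonnegatively.

\section{On the height gap}

Fix an infinite place $w$ and write $\mu=\mu_w$. A sequence of effective divisors $D_j=\divi(s_j)$ over $K$, of degrees $N_j>0$, will be called \emph{small} if
\[
\mult(D_j)/N_j\to0\qquad\text{and}\qquad\hm(D_j)/N_j\to0 .
\]

\subsection{From divisors to nef metrics}

\begin{lemma}\label{lem:nef}
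For a small sequence $(D_j)$ there are nef adelic line bundles $\ol A_j=\ol H(u_j)$, with $u_{j,w}$ smooth and strictly $\omega$-psh, such that
\[
\tau(\ol A_j)\to0\qquad\text{and}\qquad u_{j,w}-N_j^{-1}\log\|s_j\|\to0\ \text{ in }L^1(\mu).
\]
\end{lemma}

\begin{proof}
We drop the index $j$. Let $k=\mult(D)$ and $z=N^{-1}\log\|s\|$. The forms $x^\beta\partial_\alpha s$ with $|\alpha|=|\beta|\leqslant k$ have degree $N$ and no common zero. Put
\[
u_v=N^{-1}\log\max_{|\alpha|=|\beta|\leqslant k}\|x^\beta\partial_\alpha s\|_v\ \geqslant z .
\]
Then $N\ol H(u)$ is the pullback under a morphism of $\cO(1)$ with its Weil metric. So $\ol H(u)$ is nef. By \eqref{eq:mahler} and \eqref{eq:tau},
\[
\tau(\ol H(u))=\frac{\hm(D)}N+\sum_vn_v\int(u_v-z)\,d\mu_v .
\]
The terms at good places vanish. We show that each of the finitely many others tends to zero.

If $v$ is finite, Lemmas~\ref{lem:cauchy} and~\ref{lem:conv} bound the integral by $C(\ell/e)^n+C_nk/N$ for every $n$. This suffices.

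If $v$ is infinite, subtract $\sup z$ from both $z$ and $u_v$. Along a subsequence of any given subsequence, $z$ converges in $L^1$ to an $\omega$-psh function $z_\infty$. Cauchy's estimate on polydiscs of radius $r=k/N$ gives
\[
u_v(x)\leqslant\sup_{\operatorname{dist}(x,x')\leqslant Cr}z(x')+r\log(1/r)+Cr .
\]
By Hartogs' lemma, $\limsup u_v\leqslant z_\infty$ pointwise. Fatou's lemma then gives $\limsup\int u_v\,d\mu_v\leqslant\int z_\infty\,d\mu_v=\lim\int z\,d\mu_v$.

Finally, replace $u_{j,w}$ by a smooth strictly $\omega$-psh function between $u_{j,w}$ and $u_{j,w}+1/j$. This preserves nefness.
\end{proof}

\subsection{A technical lemma}

We recall some pluripotential theory on $\PP^d(\bC)$. Write $\MA(\psi)=(\omega+dd^c\psi)^d$, and consider the functionals
\[
\bE(\psi)=\frac1{d+1}\sum_{i=0}^d\int\psi\,(\omega+dd^c\psi)^i\wedge\omega^{d-i},\quad
\bI(\psi,\psi')=\int(\psi-\psi')\bigl(\MA(\psi')-\MA(\psi)\bigr).
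\]
Let $\cE_C$ be the set of $\omega$-psh functions $\psi\leqslant0$ with $\bE(\psi)\geqslant-C$. Call $\psi$ \emph{normalized} if $\sup\psi=0$. We use the following results of \cite[Theorem A and \S\S2--4]{BBGZ}.

\begin{enumerate}
\item[(E1)] If $\bE(\psi)-\int\psi\,d\mu$ is bounded above, it has a unique normalized maximizer $\varphi$, and $\MA(\varphi)=\mu$. Every normalized maximizing sequence $\varphi_j$ lies in some $\cE_C$, converges to $\varphi$ in $L^1$, and satisfies $\bI(\varphi_j,\varphi)\to0$.
\item[(E2)] For $u,\psi,\psi'\in\cE_C$, and with $C'$ depending only on $C$,
\[
\int|u|\MA(\psi)\leqslant C',\qquad\Bigl|\int u\,\bigl(\MA(\psi)-\MA(\psi')\bigr)\Bigr|\leqslant C'\,\bI(\psi,\psi')^{1/2}.
\]
\end{enumerate}
A normalized $u$ satisfies $|\bE(tu)|=O(t+t^2|\bE(u)|)$ for $0\leqslant t\leqslant1$. Applying (E2) to $tu$ with $t=(1+|\bE(u)|)^{-1/2}$, we get
\begin{equation}\label{eq:sublinear}
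\int|u|\MA(\psi)\leqslant C''(1+|\bE(u)|)^{1/2}\qquad(\psi\in\cE_C).
\end{equation}

The next lemma is a weak Poincar\'e inequality, uniform over K\"ahler metrics of bounded energy. The idea of proving such a linear estimate with an auxiliary Monge--Amp\`ere equation comes from Guo, Phong and Sturm \cite{GPS}.

\begin{lemma}\label{lem:poincare}
Let $\omega_j=\omega+dd^c\varphi_j$ be K\"ahler forms with $\varphi_j\in\cE_C$, and put $\|\psi\|_j^2=\int d\psi\wedge d^c\psi\wedge\omega_j^{d-1}$. Let $\psi_j$ be smooth functions with values in $[1,2]$ and $\|\psi_j\|_j\to0$. Then the variance of $\psi_j$ with respect to $\omega_j^d$ tends to zero.
\end{lemma}

\begin{proof}
Define $c_j\in[1,2]$ by $c_j^d=\int\psi_j^d\,\omega_j^d$. By Yau's theorem \cite{Yau} there is a K\"ahler form $\omega_j'=\omega+dd^c\zeta_j$, with $\zeta_j$ normalized, such that $(\omega'_j)^d=(\psi_j/c_j)^d\omega_j^d$. By \eqref{eq:sublinear},
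\[
|\bE(\zeta_j)|\leqslant\int|\zeta_j|\,(\omega_j')^d\leqslant2^dC''(1+|\bE(\zeta_j)|)^{1/2}.
\]
So $\bE(\zeta_j)$ is bounded. By (E2), $\|\zeta_j-\varphi_j\|_j^2\leqslant\bI(\zeta_j,\varphi_j)$ is bounded as well.

The inequality of means gives $\omega_j'\wedge\omega_j^{d-1}\geqslant(\psi_j/c_j)\,\omega_j^d$. Multiply by $\psi_j^{d-1}$ and integrate by parts:
\[
c_j^{d-1}\leqslant\int\psi_j^{d-1}\omega_j'\wedge\omega_j^{d-1}\leqslant\int\psi_j^{d-1}\omega_j^d+\|\psi_j^{d-1}\|_j\,\|\zeta_j-\varphi_j\|_j .
\]
The last term tends to zero. So Jensen's inequality for the function $t^{(d-1)/d}$, applied to $\psi_j^d$, is asymptotically an equality. This function is uniformly concave on $[1,2^d]$, which proves the lemma.
\end{proof}

\subsection{The limit metric}

Put $\gamma(x)=\log(\|F(x)\|/\|x\|^q)$, so that $f^*\omega=q\omega+dd^c\gamma$.

\begin{proposition}\label{prop:limit}
Suppose that a small sequence exists. Then there is a function $\varphi\in L^1(\mu)$ with the following properties.
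\begin{enumerate}
\item For every small sequence, $N_j^{-1}\log\|s_j\|\to\varphi$ in $L^1(\mu)/\bR$.
\item The function $q\varphi-\varphi\circ f-\gamma$ is constant $\mu$-almost everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\ol A_j$ as in Lemma~\ref{lem:nef}. Let $\varphi_j$ be the normalization of $u_{j,w}$, and $\omega_j=\omega+dd^c\varphi_j$.

\emph{Step 1: convergence.}
Replace $u_{j,w}$ by any smooth $\omega$-psh function $\psi$. This changes $\ol A_j^{\,d+1}/(d+1)$ by $n_w(\bE(\psi)-\bE(u_{j,w}))$. Since $\ol A_j^{\,d+1}\geqslant0$, the formulas \eqref{eq:tau} and \eqref{eq:zhang} give
\[
\bE(\psi)-\int\psi\,d\mu\leqslant\bE(\varphi_j)-\int\varphi_j\,d\mu+\tau(\ol A_j)/n_w .
\]
By decreasing approximation, this holds for all $\psi$ of finite energy. Thus $(\varphi_j)$ is a maximizing sequence and (E1) applies. The maximizer $\varphi$ depends only on $\mu$, and $\varphi_j\to\varphi$ in $L^1(\mu)$. With Lemma~\ref{lem:nef}, this proves (1).

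\emph{Step 2: an energy estimate.}
On $\Gamma_f$ consider the nef classes $\ol P=\pi_1^*\ol A_j$ and $\ol Q=q^{-1}\pi_2^*\ol A_j$. The class $P+Q$ is ample and independent of $j$, and $\tau(\ol P+\ol Q)\to0$. By \eqref{eq:zhang}, $(\ol P+\ol Q)^{d+1}\to0$. All terms of the binomial expansion are nonnegative, so
\begin{equation}\label{eq:mixed}
\ol P^{\,d}\cdot\ol Q\to0 .
\end{equation}

Put $\varphi_j'=q^{-1}(\varphi_j\circ f+\gamma)$ and $g_j=\varphi_j-\varphi_j'$. The functions $\varphi_j'$ are $\omega$-psh and uniformly bounded above. The function $g_j$ is smooth off $I_f$ and tends to $+\infty$ along $I_f$. Off $I_f$, the curvature of $\ol P-\ol Q$ at $w$ is $dd^cg_j$.

Fix a smooth function $\chi\colon\bR\to[1,2]$ whose derivative has compact support and satisfies $0\leqslant\chi'\leqslant1$. Then $\psi_j=\chi(g_j)$ is constant near $I_f$, hence smooth on $\PP^d(\bC)$. Let $\ol O_j$ be the trivial bundle with $-\log\|1\|_w=\psi_j-\chi(+\infty)$ and trivial metrics elsewhere.

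The arithmetic Hodge index theorem \cite[Theorem 3.2]{YZ} states that $\ol M^{\,2}\cdot\ol P^{\,d-1}\leqslant0$ if $\ol P$ is nef, $P$ is big, and $\ol M$ is integrable with $M\cdot P^{d-1}=0$. As $(P-Q)\cdot P^{d-1}=0$, it applies to $\ol M=\ol P-\ol Q-\ol O_j$. Expanding and integrating by parts, we obtain
\begin{align*}
0&\geqslant(\ol P-\ol Q)^2\cdot\ol P^{\,d-1}+n_w\int\bigl(2\chi'(g_j)-\chi'(g_j)^2\bigr)\,dg_j\wedge d^cg_j\wedge\omega_j^{d-1}\\
&\geqslant-2\,\ol P^{\,d}\cdot\ol Q+n_w\|\psi_j\|_j^2 .
\end{align*}
By \eqref{eq:mixed} and Lemma~\ref{lem:poincare}, the variance of $\chi(g_j)$ with respect to $\omega_j^d$ tends to zero.

\emph{Step 3: passage to $\mu$.}
For $\theta=\chi$ or $\theta=\chi^2$ we have
\[
\theta(g_j)=\theta(+\infty)+\int_\bR\theta''(t)\bigl(\max\{\varphi_j,\varphi_j'+t\}-\varphi_j\bigr)\,dt .
\]
For $t$ in the support of $\theta''$, the maximum is $\omega$-psh, is at least $\varphi_j$, and is uniformly bounded above. After subtracting a fixed constant, it therefore lies in a fixed $\cE_C$. By (E1) and (E2), $\int\theta(g_j)\,(\omega_j^d-\mu)\to0$. So the variance of $\chi(g_j)$ with respect to $\mu$ also tends to zero.

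Since $f_*\mu=\mu$, the functions $g_j$ converge in $L^1(\mu)$ to $g=\varphi-q^{-1}(\varphi\circ f+\gamma)$. Thus $\chi(g)$ is constant almost everywhere for every $\chi$. Hence so is $g$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Suppose the theorem fails. Then there are effective divisors $D_j$ for which $\mult(D_j)/\deg D_j$ and $\hh(D_j)/\deg D_j$ tend to zero. This persists when $D_j$ is replaced by the sum of its conjugates over $K$. By Proposition~\ref{prop:height}, the resulting sequence is small. By Lemma~\ref{lem:basic}(3), the sequence $(f_*D_j)$ is small too.

Take $\varphi$ from Proposition~\ref{prop:limit}. For a nonzero form $s$, put
\[
[s]=\log\|s\|-(\deg s)\varphi\ \in L^1(\mu)/\bR .
\]
Part (2) of the proposition says that
\begin{equation}\label{eq:pull}
[s\circ F]=[s]\circ f .
\end{equation}

The operator $(f_*a)(y)=\sum_{f(x)=y}a(x)$ is continuous on $L^1(\mu)/\bR$, because $f^*\mu=e\mu$. For forms $s,s'$ of equal degree, $f_*s/f_*s'$ is a constant multiple of $\Nm_f(s/s')$. Hence $([f_*s]-f_*[s])/\deg s$ does not depend on $s$. For $s=s_j$ it tends to zero, by part (1) of the proposition applied to both small sequences. Therefore
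\begin{equation}\label{eq:push}
[f_*s]=f_*[s]\qquad\text{for all }s .
\end{equation}

Let $b$ be an equation of $B$, and let $t$ be a linear form. From $\pi_1^*\divi(t\circ F)=\pi_2^*\divi(t)+E$ we get $f_*(t\circ F)=t^eb$. By \eqref{eq:pull} and \eqref{eq:push},
\[
e[t]+[b]=f_*([t]\circ f)=e[t].
\]
Thus $[b]=0$. By \eqref{eq:pull}, the forms $b_n=b\circ F^n$ also have $[b_n]=0$. So there are constants $c_n>0$ and a set $\Omega$ of full measure on which
\[
|b_n|^2=c_n|b|^{2q^n}\qquad\text{for all }n\geqslant0 .
\]

Consider the Zariski closure of $\{(x,\bar x):x\in\Omega\}$ in $\PP^d\times\PP^d$. One of its irreducible components, say $M$, contains $(x,\bar x)$ for a set of $x$ of positive measure. As $\mu$ gives no mass to hypersurfaces, $M$ maps onto both factors. On $M$ we have
\[
b_n(x)\,\bar b_n(y)=c_n\bigl(b(x)\,\bar b(y)\bigr)^{q^n}.
\]
The zero set of $b_n(x)$ in $M$ has pure codimension one. It is therefore a union of components of the fixed divisor $\{b(x)\bar b(y)=0\}$ of $M$. Projecting to the first factor, we find that only finitely many sets occur as $\{b_n=0\}$.

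Their union $Z$ is a hypersurface, nonempty since $B\ne0$. We have $f^{-1}(\{b_n=0\})\subset\{b_{n+1}=0\}$, so $Z$ is backward invariant. This contradicts the hypothesis.
\qed

\section{On arithmetic degrees of hypersurfaces}

For an irreducible hypersurface $V$, the cycle $V_n=f^n_\#V$ is a positive multiple of the irreducible hypersurface $f^n(V)$. We will use the following observation twice:
\begin{equation}\label{eq:northcott}
\text{if $\hh(V)=0$ and $V$ is not preperiodic, then $\deg f^n(V)\to\infty$.}
\end{equation}
Indeed, the $f^n(V)$ are distinct and defined over one number field. They have canonical height zero, so $h(f^n(V))\leqslant C\deg f^n(V)$. Now apply Northcott's theorem to their equations.

\subsection{Proof of Theorem \ref{thmB}}

Suppose that $\hh(V)=0$, and take $\epsilon$ from Theorem~\ref{thmC}. By Lemma~\ref{lem:basic}(2), we can fix $k$ with $2^{d+2}(\delta e/\ell^2)^k<\epsilon^2$. There are infinitely many $n$ with
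\[
\deg V_{n+k}\geqslant\tfrac12\ell^k\deg V_n,
\]
since otherwise $\lambda_{d-1}(f;V)\leqslant2^{-1/k}\ell$. For such $n$ put $W=f^n(V)$ and $D=f^k_\#W$. Then $\deg D\geqslant\frac12\ell^k\deg W$, and Lemma~\ref{lem:mult} gives
\[
\Bigl(\frac{\mult(D)}{\deg D}\Bigr)^2\leqslant2^{d+2}\Bigl(\frac{\delta e}{\ell^2}\Bigr)^k+\frac{4C_k}{\deg W}.
\]
By \eqref{eq:northcott}, the right side is below $\epsilon^2$ for large $n$. Theorem~\ref{thmC} then gives $\hh(D)>0$. But $D$ is proportional to $V_{n+k}$, whose canonical height is zero.
\qed

\subsection{Proof of Theorem \ref{thmA}}

Now $d=2$, so $\ell=q$ and the entries of $F^n$ are coprime. We have seen that preperiodic curves have canonical height zero. By Theorem~\ref{thmB} and \eqref{eq:northcott}, the converse reduces to the following geometric statement. Its proof adapts Bogomolov's method \cite{Bog} for bounding curves of given genus on a surface.

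\begin{proposition}
Let $f$ be as in Theorem~\ref{thmA}. If $\deg f^n(V)\to\infty$, then $(\deg V_n)^{1/n}\to q$.
\end{proposition}

\begin{proof}
\emph{Step 1: many base points.}
We find a finite set $S\subset\PP^2$ such that
\begin{equation}\label{eq:base}
\sum_{x\in S}m_x(k)\geqslant6q^k\qquad\text{for all large }k,
\end{equation}
where $m_x(k)$ is the multiplicity at $x$ of the net defining $f^k$.

Let $\Sigma$ be the set of points whose orbit reaches $I_f$, including $I_f$ itself. It is nonempty and backward invariant. The finite map $\pi_2$ is open, so the closure of $\Sigma$ is also backward invariant. Hence $\Sigma$ is Zariski dense.

Choose a curve $\Delta$ containing $B$ and the branch locus of $\pi_2$. Each point off $\Delta$ has $e$ preimages, none of them in $I_f$. Fix $n_0$ with $\deg\Delta\cdot\sum_{n\geqslant n_0}(q/e)^n\leqslant\frac12$. Pick $y\in\Sigma$ outside the curves $f^n(\Delta)$ for $0\leqslant n<n_0$, and let $j$ be such that $f^j(y)\in I_f$. Put $S_0=\{y\}$ and $S_{n+1}=f^{-1}(S_n\setminus\Delta)$.

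The set $S_n\cap\Delta$ is empty for $n<n_0$. For any $n$, the set $S_n$ lies on the pullback under $f^n$ of a general line through $y$. This pullback contains no component of $\Delta$, so $\#(S_n\cap\Delta)\leqslant q^n\deg\Delta$. From $\#S_{n+1}=e(\#S_n-\#(S_n\cap\Delta))$ we deduce $\#S_n\geqslant e^n/2$.

At $x\in S_n$ all entries of $F^{n+j+1}$ vanish. So $m_x(k)\geqslant q^{k-n-j-1}$ for $k>n+j$. Since $e>q$, the set $S=S_n$ satisfies \eqref{eq:base} when $n$ is large.

\emph{Step 2: a symmetric differential.}
Let $Y$ be the blowup of $\PP^2$ at $S$. Fix an integer $t\geqslant3$ with $K_Y^2-c_2(Y)+3t>0$. For large $k$, let $Y_k\to Y$ be a smooth model on which $f^k$ is a morphism. On $Y_k$, let $\mathcal G$ be the pullback of $\Omega^1_Y$, and put
\[
M=tq^{-k}(f^k)^*H-H .
\]
By \eqref{eq:base}, $K_Y\cdot(f^k)^*H\geqslant3q^k$. Hence $K_Y\cdot M\geqslant3t$. Also $M^2\geqslant-2t$. For $a$ divisible by $q^k$, the Riemann--Roch theorem gives
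\[
\chi\bigl(\Sym^a\mathcal G\otimes\cO(aM)\bigr)=\frac{a^3}6\bigl(K_Y^2-c_2(Y)+3K_Y\cdot M+3M^2\bigr)+O(a^2),
\]
and the leading coefficient is positive.

The group $H^2$ is dual to the space of sections of $\Sym^a\mathcal G^\vee\otimes\cO(K_{Y_k}-aM)$. On a general line, this bundle is a sum of line bundles of degree at most $2a-3-a(t-1)<0$. So $H^2=0$. Thus $\Sym^a\mathcal G\otimes\cO(aM)$ has a nonzero section $\sigma$ for some $a>0$.

The irreducible curves on which $\sigma$ restricts to the zero differential have bounded degree. To see this, consider the finitely many components of the zero locus of $\sigma$ in the projectivized tangent bundle that dominate $Y_k$. Each is a surface carrying a tautological foliation. All but finitely many of our curves lift to invariant curves of one of these foliations. By Jouanolou's theorem \cite{Jou}, a foliation on a surface has finitely many invariant algebraic curves or has a rational first integral. In both cases their degrees are bounded.

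\emph{Step 3: degree growth.}
Let $\widehat V$ be the normalization of $V$, of genus $g$, and let $\nu_n\colon\widehat V\to Y_k$ be induced by $f^n$. Since $\deg f^n(V)\to\infty$, Step 2 shows that $\sigma$ induces a nonzero section of $\cO(a(K_{\widehat V}+\nu_n^*M))$ for all large $n$. Taking degrees,
\[
2g-2+tq^{-k}\deg V_{n+k}-\deg V_n\geqslant0 .
\]
So $\deg V_{n+k}\geqslant(q^k/2t)\deg V_n$ for all large $n$. This gives $\liminf(\deg V_n)^{1/n}\geqslant q(2t)^{-1/k}$. As $t$ does not depend on $k$, we may let $k\to\infty$. The reverse inequality follows from $\deg V_n\leqslant q^n\deg V$.
\end{proof}

This completes the proof of Theorem~\ref{thmA}.

\subsection{Proof of Corollary \ref{corD}}

Suppose that infinitely many points of $V$ have orbits of height at most $T$. Then every $f^n(V)$ contains infinitely many points of height at most $T$. Zhang's inequality \cite{Zhang} gives $h(f^n(V))\leqslant2T\deg f^n(V)$. So $h(V_n)=O(q^n)$ and $\hh(V)=0$, contrary to Theorem~\ref{thmA}.

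If $\pi_2^*H-\pi_1^*H$ is ample, there are constants $c>1$ and $C>0$ such that $h(f(P))\geqslant c\,h(P)-C$ for all $P\notin I_f$. Heights then increase strictly along the orbit of any point of height greater than $C/(c-1)$. Hence preperiodic orbits have uniformly bounded height, and the first assertion applies.
\qed

\subsection{Verification of Example \ref{ex:good}}\label{sec:example}

For a general net in $|A|$, the surface $\Gamma_f$ is the given blowup, and $\pi_2$ is a general projection of degree $e=A^2\geqslant7$. It is finite, and $e>q$.

The branch divisor of a general projection is reduced and has only double points \cite{CF}. So every fiber of $\pi_2$ has at least $e-2$ points, and at most two of them are ramified. The smooth curve $E_{\mathrm{red}}$ projects birationally onto a nodal curve, so at most two points of a fiber lie on $E$. Thus every point of $\PP^2$ has at least three preimages outside $I_f$, and $f$ is \'etale at one of them. By counting, no nonempty finite set is backward invariant.

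Suppose that a proper backward invariant closed set has one-dimensional components, with equations $z_1,\dots,z_r$. The forms $z_i\circ F$ are pairwise coprime, and each is a product of powers of $z_1,\dots,z_r$. Hence $z_i\circ F=z_{\sigma(i)}^{a_i}$ up to constants, for some permutation $\sigma$. Comparing degrees gives $\prod a_i=q^r$, so some $a_i>1$. Then $f$ is ramified at every preimage outside $I_f$ of a general point of $\{z_i=0\}$, a contradiction. Therefore $f$ satisfies the hypotheses of Theorem~\ref{thmA}.

\end{document}
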